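\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\mathbb R^{n+1}_-}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Exact asymptotics at infinity for ancient viscosity solutions\\ to the Lagrangian mean curvature flow with a source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the leading term at infinity of ancient solutions to the Lagrangian mean curvature flow with a continuous source $f$. Under the known Liouville type conditions, or convexity alone, a solution equals a quadratic polynomial plus the heat potential of $f$, up to an error bounded by the heat potential of $f^2$. This error is optimal. The result covers viscosity solutions and sources without compact support, and it turns the Gaussian upper bound of Bao and Liu into an asymptotic formula. For compactly supported sources of arbitrary sign we also find the best upper bound and the exact exponential rate. The main tool is a monotonicity formula for sup-convolutions, which needs neither concavity nor uniform ellipticity of the operator.
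\end{abstract}

\section{Introduction}

Let $n\geq2$. We study the Lagrangian mean curvature flow with a source,
\begin{equation}\label{flow}
u_t=F(D^2u)+f(x,t)\quad\text{in }\Rm:=\R^n\times(-\infty,0],\qquad F(M):=\sum_{i=1}^n\arctan\lambda_i(M),
\end{equation}
where $\lambda_i(M)$ are the eigenvalues of $M\in\mathrm{Sym}(n)$. We call the case $f\equiv0$ the \emph{unforced flow}. The gradient graphs of its smooth solutions move by mean curvature. Its simplest solutions are
\begin{equation}\label{poly}
P(x,t)=\tau t+\tfrac12x'Ax+b\cdot x+c,\qquad A\in\mathrm{Sym}(n),\quad \tau=F(A),
\end{equation}
and we write $\mathcal P$ for the set of these polynomials.

Extending Bernstein type theorems for the special Lagrangian equation, such as Yuan's \cite{Yu}, Nguyen and Yuan \cite{NY} showed that a smooth solution of the unforced flow in $\Rm$ belongs to $\mathcal P$ if
\begin{equation}\label{hess}
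|D^2u|\leq K<\infty\quad\text{in }\Rm
\end{equation}
and, when $n\geq4$, the eigenvalues of $D^2u$ satisfy one of the following throughout $\Rm$:
\begin{enumerate}[(i)]
\item $\sum_i\arctan\lambda_i\geq(n-2)\pi/2$;
\item $\lambda_i\geq-\epsilon(n)$ for all $i$, with the dimensional constant of \cite{Yu};
\item $3+\lambda_i^2+2\lambda_i\lambda_j\geq0$ for all $i,j$.
\end{enumerate}
See also \cite[Section 1]{BL} for this formulation. Bhattacharya, Warren and Weser \cite{BWW} reached the same conclusion for convex solutions with small quadratic growth as $t\to-\infty$. Quadratic asymptotics for the special Lagrangian equation in exterior domains are due to Li, Li and Yuan \cite{LLY}.

Bao and Liu \cite[Theorem 1.1]{BL} treated continuous sources supported in $B_S\times[-T,0]$. For a classical solution satisfying either set of hypotheses above, they found $P\in\mathcal P$ such that $E:=u-P$ vanishes for $t\leq-T$ and
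\begin{equation}\label{BLbound}
|E(x,t)|\leq\frac{C}{(t+T)^{\frac n2-2}\,x'(I+A^2)x}\exp\left(-\frac{x'(I+A^2)x-\widetilde S|(I+A^2)x|}{4(t+T)}\right)
\end{equation}
for $t>-T$ and large $|x|$, with an unspecified $\widetilde S>S$. For strictly convex solutions and certain nonpositive sources they gave a lower bound with a small loss in the exponent. For viscosity solutions they obtained only $E=O(|x|^{-\zeta})$ for all $\zeta$, assuming the Liouville property \cite[Theorem 1.4]{BL}.

In this paper we identify the leading term of $E$. Put $\mathcal R:=(|x|^2-t)^{1/2}$. We always assume that
\begin{equation}\label{decay}
f\in C^0(\Rm),\qquad f\to0\ \text{ as }\mathcal R\to\infty,\qquad m(t):=\int_{-\infty}^t\|f(\cdot,s)\|_\infty\dd s<\infty.
\end{equation}
This holds for every continuous $f=O(\mathcal R^{-\beta})$ with $\beta>2$. The fundamental solution of the flow linearized at \eqref{poly} is
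\[
\Gamma_A(x,t):=\frac{\sqrt{\det(I+A^2)}}{(4\pi t)^{n/2}}\exp\left(-\frac{x'(I+A^2)x}{4t}\right),\qquad t>0,
\]
and we write $(\Gamma_A*f)(x,t):=\int_{-\infty}^t\int_{\R^n}\Gamma_A(x-y,t-s)f(y,s)\dd y\dd s$. Thus $\Gamma:=\Gamma_0$ is the heat kernel. We set $Q_r(x,t):=B_r(x)\times(t-r^2,t]$ and $Q_r:=Q_r(0,0)$. Matrices carry the Frobenius norm. Viscosity solutions are continuous and are understood as in \cite{CIL}.

\begin{theorem}\label{main}
Let $f$ satisfy \eqref{decay} and let $u$ be a viscosity solution to \eqref{flow}. Assume one of the following:
\begin{enumerate}[(a)]
\item $u\in C^{2,1}(\Rm)$ satisfies \eqref{hess} and, when $n\geq4$, one of (i)--(iii);
\item $u$ is convex in $x$;
\item $\liminf_{R\to\infty}R^{-2}\sup_{Q_R}|u-P_0|=0$ for some $P_0\in\mathcal P$.
\end{enumerate}
Then there is a polynomial $P$ as in \eqref{poly} such that $E:=u-P$ satisfies $|E(x,t)|\leq m(t)$ and
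\begin{equation}\label{born}
|E-\Gamma_A*f|\leq C\,\Gamma_A*f^2
\end{equation}
outside a compact subset of $\Rm$, where $C=C(n,A)$. If $\|f\|_\infty\leq1/C$, then \eqref{born} holds everywhere. Moreover,
\begin{equation}\label{small}
\Gamma_A*|f|\to0\quad\text{and}\quad\Gamma_A*f^2=o(\Gamma_A*|f|)\qquad\text{as }\mathcal R\to\infty.
\end{equation}
In particular $E\to0$ at infinity, and $E=(1+o(1))\,\Gamma_A*f$ if $f$ does not change sign.
\end{theorem}

\begin{remark}
Case (b) requires neither smoothness nor a growth condition. Condition (c) is necessary for the conclusion, and it holds in the setting of \cite[Theorem 1.4]{BL}. For viscosity solutions a Hessian bound alone would not suffice, because of the non-quadratic homogeneous stationary solution in $\R^5$ of Bhattacharya, Orriols and Skorobogatova \cite{BOS}. The range $\beta>2$ cannot be enlarged, since $\Gamma_A*(1+\mathcal R)^{-2}=\infty$.
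\end{remark}

\begin{remark}\label{optimal}
The remainder in \eqref{born} is optimal: there is a classical convex solution with a compactly supported source $f\not\equiv0$ for which $|E-\Gamma_A*f|\geq c\,\Gamma_A*f^2$ everywhere, with $c>0$. For large sources the exceptional compact set cannot be omitted. Both examples are given in Section~\ref{sec4}.
\end{remark}

Theorem \ref{main} yields the sharp form of \eqref{BLbound}.

\begin{corollary}\label{sharp}
In Theorem \ref{main}, suppose that $\operatorname{supp}f\subset\overline{B_S}\times[-T,0]$, and put
\[
d(x)^2:=\min_{|y|\leq S}(x-y)'(I+A^2)(x-y).
\]
Then $E=0$ for $t\leq-T$ and, as $|x|\to\infty$, uniformly in $t\in(-T,0]$,
\begin{equation}\label{upper}
|E(x,t)|=o(1)\,\frac{(t+T)^{5/2}}{|x|^{(n+5)/2}}\exp\left(-\frac{d(x)^2}{4(t+T)}\right).
\end{equation}
If $f=(t+T)_+^\alpha(S^2-|x|^2)_+^\alpha$ with $\alpha>0$, then for some $c>0$,
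\begin{equation}\label{model}
E(x,t)=\frac{(c+o(1))\,(t+T)^{3\alpha+5/2}}{|(I+A^2)x|^{\alpha+(n+1)/2}\,\big(x'(I+A^2)x\big)^{\alpha+1}}\exp\left(-\frac{d(x)^2}{4(t+T)}\right).
\end{equation}
\end{corollary}

The difference $d(x)^2-\big(x'(I+A^2)x-2S|(I+A^2)x|\big)$ is nonnegative and bounded. Hence \eqref{BLbound} holds with $\widetilde S=2S$ and with the extra factor $((t+T)/|x|)^{(n+1)/2}$. By \eqref{model} with $\alpha$ small, neither the constant $2S$ nor the power $(n+1)/2$ can be improved.

When $f$ changes sign, cancellation may make $\Gamma_A*f$ smaller than the remainder. The exponential rate can still be determined exactly. It depends only on the time at which $E$ ceases to have compact support.

\begin{theorem}\label{rate}
In Theorem \ref{main}, suppose that $\operatorname{supp}f\subset\overline{B_S}\times[-T,0]$. Then there are $T_*\in[0,T]$ and $R>0$ such that $E(x,t)=0$ for $|x|\geq R$, $t\leq-T_*$, and
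\[
\limsup_{|x|\to\infty}\frac{\log|E(x,t)|}{x'(I+A^2)x}=-\frac1{4(t+T_*)}\qquad\text{for every }t\in(-T_*,0].
\]
\end{theorem}

If $f\not\equiv0$ has one sign, Theorem \ref{main} shows that $-T_*$ is the first time in $\operatorname{supp}f$. In the first example of Remark \ref{optimal}, on the other hand, $T_*=0$.

The proof in \cite{BL} linearizes the equation along $u$, which calls for bounds on $D^2u$. We use instead the following estimate for general degenerate parabolic equations. It is the central step of the paper.

\begin{theorem}\label{potential}
Let $G:\mathrm{Sym}(n)\to\R$ be bounded, continuous and nondecreasing, and suppose that for some $\Lambda>0$,
\begin{equation}\label{G}
|G(M)-\tr M|\leq\Lambda|M|^2\qquad\text{for all }M.
\end{equation}
Let $f$ satisfy \eqref{decay}, and let $w$ be a bounded viscosity solution to $w_t=G(D^2w)+f$ in $\Rm$ with $\|w(\cdot,t)\|_\infty\to0$ as $t\to-\infty$. Then
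\[
|w-\Gamma*f|\leq\kappa^{-1}\,\Gamma*f^2+\Gamma*f^\sharp\quad\text{in }\Rm,
\]
where $\kappa=c(n)/\Lambda>0$ and $f^\sharp(x,t):=\max\big\{(|f(y,t)|-\kappa)_+:|y-x|\leq12\sqrt{\Lambda\|w\|_\infty}\big\}$.
\end{theorem}

To prove it we average a sup-convolution of $w$ against the backward heat kernel and then take an inf-convolution. This is the regularization of Lasry and Lions \cite{LL} with a heat flow inserted, and with a fixed parameter. The sup-convolution produces a negative term that absorbs both the nonlinearity and the displacement of the source. That term is dual to the dissipation of the Wasserstein distance between diffusions computed in \cite{AJK,BGG}.

The paper is organized as follows. Section \ref{sec2} finds the polynomial $P$ by combining known results on the unforced flow. Section \ref{sec3} proves Theorem \ref{potential}. Section \ref{sec4} proves the remaining statements.

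\section{Liouville type rigidity in the presence of a source}\label{sec2}

We recall two results. The first rests on the work of Barles, Biton and Ley \cite{BBL} and involves no growth condition.

\begin{theorem}[Chen and Pang {\cite[Theorem 1.1]{CP}}]\label{comparison}
If a continuous viscosity subsolution of the unforced flow on $\R^n\times[s,0]$ lies below a continuous viscosity supersolution at time $s$, then it does so at all later times. Every continuous initial function generates a unique viscosity solution.
\end{theorem}

\begin{theorem}[Wang {\cite[Theorem 1.1]{Wa}}]\label{flat}
Given $K$, there are $\epsilon_0,C_k>0$, depending only on $n,K$ and on $n,K,k$ respectively, with the following property. Let $P\in\mathcal P$ with $|D^2P|\leq K$, and let $U$ be a viscosity solution of the unforced flow in $Q_1$ with $\sup_{Q_1}|U-P|\leq\epsilon_0$. Then $U$ is smooth in $Q_{1/4}$, and $\|U-P\|_{C^k(Q_{1/4})}\leq C_k\sup_{Q_1}|U-P|$ for every $k$.
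\end{theorem}

Wang's theorem, the parabolic version of Savin's \cite{Sa}, gives a $C^{2,\alpha}$ bound in $Q_{1/2}$. The form above follows from Schauder estimates, applied first to the differentiated equation and then to the linear homogeneous equation satisfied by $U-P$.

\begin{lemma}\label{shadow}
Let $f$ satisfy \eqref{decay} and let $u$ be a viscosity solution to \eqref{flow}. There is a viscosity solution $U$ of the unforced flow in $\Rm$ with $|u-U|\leq m(t)$.
\end{lemma}

\begin{proof}
Since $f$ is uniformly continuous, $m$ is $C^1$. The function $u-m$ is a subsolution of the unforced flow and $u+m$ is a supersolution. Let $U^k$ be the unforced solution equal to $u$ at time $-k$. Theorem \ref{comparison} gives $|u-U^k|\leq m$ for $t\geq-k$. For $j>k$ it follows that $|U^j-U^k|\leq m(-k)$ at time $-k$, and hence at all later times. So $U^k$ converges locally uniformly, and the limit has the required properties.
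\end{proof}

\begin{lemma}\label{rigid}
In each case of Theorem \ref{main}, $U\in\mathcal P$.
\end{lemma}

\begin{proof}
By uniqueness in Theorem \ref{comparison}, it suffices to show that $U(\cdot,t)$ is a polynomial of degree at most two for a sequence of times tending to $-\infty$.

\textbf{Case (c).} Since $u-U$ is bounded, $U$ also satisfies (c). Rescaling Theorem \ref{flat} gives $|D^3U|\leq C/R$ in $Q_{R/4}$ for arbitrarily large $R$. Thus $D^3U=0$.

\textbf{Case (b).} Every convex function on $\R^n$ is a uniform limit of smooth convex functions \cite{Az}. Choose one within $1/k$ of $u(\cdot,-k)$. By Chau, Chen and Yuan \cite[Theorem 1.2]{CCY}, it generates a smooth convex unforced solution $U_k$ for $t>-k$, and the second fundamental form of the graph of $DU_k(\cdot,t)$ is bounded by $C(n)(t+k)^{-1/2}$. By comparison, $|U_k-U|\leq 1/k+m(-k)$.

Fix $t$. By convexity, $DU_k(0,t)$ is bounded. Along a subsequence, the tangent planes to the graphs above $x=0$ converge to an affine $n$-plane $\Pi$. The graphs are complete and the Euclidean curvature of their geodesics tends to zero, so each point of $\Pi$ is a limit of points of the graphs. Therefore $\Pi$ lies in the graph of the subdifferential of the convex function $U(\cdot,t)$. The subdifferential at $0$ is bounded, so $\Pi$ contains no vertical line and is the graph of an affine map on $\R^n$. This map equals $DU(\cdot,t)$ almost everywhere, as required.

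\textbf{Case (a).} We use a blow-up argument in the manner of White \cite{Wh}. Let $\mathcal C$ be the compact set of matrices allowed by the hypothesis on $D^2u$. Put $\epsilon:=\epsilon_0/2$ and
\[
\phi_u(X,r):=r^{-2}\inf\Big\{\sup_{Q_r(X)}|u-P|:P\in\mathcal P,\ D^2P\in\mathcal C\Big\},\qquad X\in\Rm,\ r>0.
\]
This function is continuous. By Taylor's formula, $\phi_u(X,r)\leq|f(X)|+o(1)$ as $r\to0$, locally uniformly in $X$. Hence, at all sufficiently negative times,
\[
r(X):=\inf\{r>0:\phi_u(X,r)\geq\epsilon\}\in(0,\infty]
\]
is locally bounded away from zero. If $r(X)=\infty$, then $\phi_U(X,r)<\epsilon_0$ for all large $r$. As in case (c), $D^3U$ then vanishes up to the time of $X$. So we are done unless $r(0,-k)<\infty$ for all large $k$, which we now assume.

Starting from $X=(0,-k)$, replace $X$ by a point $X'\in Q_{kr(X)}(X)$ with $r(X')<r(X)/2$ as long as there is one. These points stay in a compact set, so the process stops at some $X_k=(x_k,t_k)$ with $t_k\leq-k$. With $r_k:=r(X_k)$, we have $r\geq r_k/2$ on $Q_{kr_k}(X_k)$.

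Let $v_k$ be $r_k^{-2}u(x_k+r_kx,t_k+r_k^2t)$ minus the affine function of $x$ that makes $v_k$ and $Dv_k$ vanish at the origin. Both $D^2v_k$ and $\partial_tv_k$ are uniformly bounded. A subsequence therefore converges locally uniformly to a viscosity solution $v$ of the unforced flow, with
\[
\phi_v(0,1)=\epsilon,\qquad\phi_v(X,\tfrac12)\leq\epsilon\quad\text{for all }X\in\Rm.
\]
By Theorem \ref{flat}, $v$ is smooth.

Given an interior point $\bar X$, the functions $v_k-v+|X-\bar X|^4$ have local minima at points $\bar X_k\to\bar X$. A subsequential limit $M\in\mathcal C$ of $D^2v_k(\bar X_k)$ satisfies $M\geq D^2v(\bar X)$ and $F(M)=v_t(\bar X)=F(D^2v(\bar X))$. As $F$ is strictly increasing, $D^2v(\bar X)=M\in\mathcal C$. The theorem of Nguyen and Yuan now gives $v\in\mathcal P$, contradicting $\phi_v(0,1)=\epsilon$.
\end{proof}

\section{Potential estimate for viscosity solutions}\label{sec3}

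Throughout this section,
\[
\omega(r):=\frac{r^2}{1+r},\qquad r\geq0.
\]
This function is convex, with $0\leq\omega'\leq1$, $r\omega'(r)\leq2\omega(r)$, and $\omega(kr)\leq k^2\omega(r)$ for $k\geq1$. Consequently
\begin{equation}\label{omega}
\omega(a+b)\leq2\omega(a)+2\omega(b),\qquad\omega'(a)b\leq\tfrac12\omega(a)+8\omega(b).
\end{equation}
The second inequality is clear if $b\leq a/4$. Otherwise $\omega'(a)b\leq\omega'(4b)b\leq\frac12\omega(4b)$.

\subsection{Inequalities for the Gaussian measure}

Let $\gamma$ denote both the standard Gaussian measure on $\R^n$ and its density. Let $\psi$ be a Lipschitz function on $\R^n$ such that $\frac12|x|^2+\psi$ is convex. The distributional Hessian of $\psi$ is a measure with uniformly bounded mass on unit balls. The density $N$ of its absolutely continuous part is the Alexandrov Hessian. Its singular part is nonnegative, and we denote the trace of the singular part by $\mu$. Put
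\[
V:=D\psi,\qquad\overline V:=\int V\dd\gamma,\qquad\mathcal D:=\int\omega(|N|)\dd\gamma+\int\gamma\dd\mu,\qquad\ell(x):=\sqrt{1+|x|^2}.
\]

\begin{lemma}\label{hardy}
We have $\int\omega(\ell|V|)\dd\gamma\leq C(n)(\mathcal D+|\overline V|)$.
\end{lemma}

\begin{proof}
First let $V$ be any smooth vector field with $V$ and $DV$ bounded, and put $h:=\omega(\ell|V|)$. Since $r\omega'\leq2\omega$, the terms in which $\ell$ is differentiated have a nonpositive sum in the following divergence, and so
\[
\operatorname{div}(h\ell^{-2}x)\leq nh\ell^{-2}+\omega'(\ell|V|)|DV|.
\]
The $\gamma$-integral of the left side equals $\int h|x|^2\ell^{-2}\dd\gamma=\int(h-h\ell^{-2})\dd\gamma$. Using $h\ell^{-2}\leq\omega(|V|)$ and \eqref{omega}, we get
\[
\int h\dd\gamma\leq2(n+1)\int\omega(|V|)\dd\gamma+16\int\omega(|DV|)\dd\gamma.
\]

Next we use the argument of Maurey and Pisier \cite{Pi}. Let $\xi,\eta$ be independent standard Gaussian vectors and $\xi_\alpha:=\xi\sin\alpha+\eta\cos\alpha$. The pair $(\xi_\alpha,\partial_\alpha\xi_\alpha)$ has the law of $(\xi,\eta)$, and $V(\xi)-V(\eta)=\int_0^{\pi/2}DV(\xi_\alpha)\partial_\alpha\xi_\alpha\dd\alpha$. By Jensen's inequality,
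\[
\int\omega(|V-\overline V|)\dd\gamma\leq\mathbb E\,\omega\Big(\frac\pi2|DV(\xi)||\eta|\Big)\leq\Big(1+\frac{n\pi^2}4\Big)\int\omega(|DV|)\dd\gamma.
\]
As $\omega$ is $1$-Lipschitz, these estimates give
\begin{equation}\label{smoothhardy}
\int\omega(\ell|V|)\dd\gamma\leq C(n)\Big(\int\omega(|DV|)\dd\gamma+|\overline V|\Big).
\end{equation}

For $V=D\psi$, apply \eqref{smoothhardy} to $V_\delta:=V*j_\delta$, where $j_\delta$ is a standard mollifier. Since $\omega$ is convex and $1$-Lipschitz,
\[
\omega(|DV_\delta|)\leq\omega(|N|*j_\delta+\mu*j_\delta)\leq\omega(|N|)*j_\delta+\mu*j_\delta.
\]
The $\gamma$-integral of the right side tends to $\mathcal D$ as $\delta\to0$. Fatou's lemma completes the proof.
\end{proof}

The change of variables in the next proof is the one used in transport proofs of Gaussian inequalities, as in Cordero-Erausquin \cite{CE}.

\begin{lemma}\label{transport}
There is $C_0=C_0(n)>0$ such that every Borel function $g$ with $|g|\leq1$ satisfies
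\[
\int g(x+V)\dd\gamma\leq\int(g+g^2)\dd\gamma+C_0(\mathcal D+|\overline V|).
\]
\end{lemma}

\begin{proof}
Put $Y:=x+V$ and $Z:=\ell|V|+|N|$. Almost everywhere, $\psi$ has a second order expansion with Hessian $N$ and $Y$ has approximate differential $I+N$. Let $\Omega$ be the set of such points at which $Z\leq\frac12$.

The map $Y$ is injective on $\Omega$. Indeed, if the convex function $\frac12|x|^2+\psi$ had equal gradients at two points of $\Omega$, it would be affine between them, whereas $I+N\geq\frac12I$ on $\Omega$. The area formula for approximately differentiable maps \cite[3.1.8 and 3.2.5]{Fe} therefore gives
\[
\int e^g\dd\gamma\geq\int_\Omega e^{g(Y)}\gamma(Y)\det(I+N)\dd x
=\int_\Omega\exp\Big(g(Y)-x\cdot V-\tfrac12|V|^2+\log\det(I+N)\Big)\dd\gamma.
\]
On $\Omega$ we have $\log\det(I+N)\geq\tr N-|N|^2$. Using $e^g\leq1+g+g^2$ on the left and $e^r\geq1+r$ on the right, we obtain
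\[
1+\int(g+g^2)\dd\gamma\geq\int_\Omega\big(1+g(Y)-(x\cdot V-\tr N)-Z^2\big)\dd\gamma.
\]
Integration by parts gives $\int_{\R^n}(x\cdot V-\tr N)\dd\gamma=\int\gamma\dd\mu$. Also $|x\cdot V-\tr N|\leq\sqrt n\,Z$. Hence
\begin{align*}
\int g(Y)\dd\gamma-\int(g+g^2)\dd\gamma
&\leq\int\gamma\dd\mu+\int_\Omega Z^2\dd\gamma+\int_{\R^n\setminus\Omega}(2+\sqrt n\,Z)\dd\gamma\\
&\leq\mathcal D+C(n)\int\omega(Z)\dd\gamma.
\end{align*}
The result follows from \eqref{omega} and Lemma \ref{hardy}.
\end{proof}

\subsection{The sup-convolution}

Let $G,f,w$ be as in Theorem \ref{potential}, and put $L:=\sup|G|+\|f\|_\infty$. The function $w$ is $L$-Lipschitz in $t$. To see this, fix $(x_0,s)$ and $\delta>0$. For large $k$, the strict classical supersolution
\[
w(x_0,s)+\delta+k|x-x_0|^2+(L+\delta)(t-s),\qquad t\geq s,
\]
exceeds $w$ at time $s$ and for large $|x|$, hence everywhere. Now take $x=x_0$ and let $\delta\to0$. The lower bound is symmetric.

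Define
\[
\theta:=9\Lambda,\qquad\rho:=2\sqrt{\theta\|w\|_\infty},\qquad v(x,t):=\max_{y\in\R^n}\Big\{w(y,t)-\frac{|x-y|^2}{2\theta}\Big\}.
\]
Then $v$ is bounded and $L$-Lipschitz in $t$, and $\frac12|x|^2+\theta v$ is convex in $x$. Every maximizer satisfies $|y-x|\leq\rho$. Where $Dv$ exists, the maximizer is $y=x+\theta Dv$. In particular, $\theta|Dv|\leq\rho$.

The function $\frac1{2\theta}|x|^2+v-Lt$ is convex in $x$ and nonincreasing in $t$. By Krylov's parabolic version of Alexandrov's theorem \cite[Appendix 2, Theorem 1]{Kr}, at almost every $(x,t)$ we have
\begin{equation}\label{expansion}
v(x+h,t+k)=v+Dv\cdot h+v_tk+\tfrac12h'D^2v\,h+o(|h|^2+|k|).
\end{equation}

\begin{lemma}\label{supconv}
Almost everywhere in $\Rm$,
\[
v_t\leq\tr D^2v-\frac1{2\theta}\,\omega(\theta|D^2v|)+f(x+\theta Dv,t).
\]
\end{lemma}

\begin{proof}
Fix a point with $t<0$ at which \eqref{expansion} holds, and let $y:=x+\theta Dv$. In a suitable orthonormal basis, $\theta D^2v=\operatorname{diag}(\nu_i)$ with $\nu_i\geq-1$. Put $\omega_i:=\omega(|\nu_i|)$, $b_i:=\nu_i/(1+|\nu_i|)$ and $B:=\operatorname{diag}(b_i)$. By the definition of $v$,
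\[
w(y+h,t+k)\leq v(x+(I-B)h,t+k)+\frac{|y-x+Bh|^2}{2\theta},
\]
with equality at $(h,k)=0$. Thus $(v_t,Dv,M)$ lies in the parabolic superjet of $w$ at $(y,t)$, where $\theta M$ is diagonal with entries
\[
(1-b_i)^2\nu_i+b_i^2=\nu_i-2\omega_i+b_i^2(1+\nu_i)\leq\nu_i-\omega_i.
\]
If $\nu_i\geq0$, then $(\nu_i-\omega_i)^2=\omega_i/(1+\nu_i)$. If $\nu_i=-r\in[-1,0]$, then $(\nu_i-\omega_i)^2=\omega_i(1+2r)^2/(1+r)$. In both cases $(\nu_i-\omega_i)^2\leq\frac92\omega_i$. The subsolution property, the monotonicity of $G$ and \eqref{G} give
\[
v_t-f(y,t)\leq\frac1\theta\sum_i(\nu_i-\omega_i)+\frac{9\Lambda}{2\theta^2}\sum_i\omega_i=\tr D^2v-\frac1{2\theta}\sum_i\omega_i.
\]
Finally, $\sum_i\omega_i\geq\omega(\theta|D^2v|)$ because $|\nu_i|\leq\theta|D^2v|$.
\end{proof}

\subsection{Proof of Theorem \ref{potential}}

Set $\kappa:=1/(2\theta C_0)$. The hypotheses are invariant under spatial translations and under replacing $(w,f,G(M))$ by $(-w,-f,-G(-M))$. So it suffices to bound $w-\Gamma*f$ from above at a point $(0,t_0)$. For $t<t_0$ and $q\in\R^n$, define
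\begin{align*}
H(q,t)&:=\int v(x+q,t)\,\Gamma(x,t_0-t)\dd x+\frac{|q|^2}{2\theta},\qquad\Psi(t):=\min_{q\in\R^n}H(q,t),\\
\mathcal I(t)&:=\int\big(f+\kappa^{-1}f^2+f^\sharp\big)(x,t)\,\Gamma(x,t_0-t)\dd x.
\end{align*}
The functions $H$, $D_qH$ and $\mathcal I$ are continuous, $H$ is locally Lipschitz in $t$, and $\mathcal I$ is integrable by \eqref{decay}. We shall prove the monotonicity formula
\begin{equation}\label{monotone}
\Psi(t)-\int_{-\infty}^t\mathcal I(s)\dd s\quad\text{is nonincreasing on }(-\infty,t_0).
\end{equation}

\textbf{Step 1.} Fix $q$ with $|q|\leq\rho$. For each $t$, let $\psi(x):=q\cdot x+\theta v(x+q,t)$. Define $V,N,\mu,\overline V,\mathcal D$ as before, but with the weight $\Gamma(\cdot,t_0-t)$ in place of $\gamma$. Then
\[
V=q+\theta Dv(x+q,t),\qquad|V|\leq2\rho=12\sqrt{\Lambda\|w\|_\infty},\qquad\overline V=\theta D_qH(q,t).
\]
The distributional Laplacian of $v(\cdot+q,t)$ is $\theta^{-1}(\tr N\dd x+\mu)$. Hence, by Fubini's theorem and Lemma \ref{supconv}, for almost every $t<t_0$,
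\begin{equation}\label{Ht}
H_t=\int\Big(v_t(x+q,t)-\frac{\tr N}\theta\Big)\Gamma\dd x-\frac1\theta\int\Gamma\dd\mu\leq\int f(x+V,t)\,\Gamma\dd x-\frac{\mathcal D}{2\theta}.
\end{equation}

Let $f_\kappa$ be the truncation of $f$ to $[-\kappa,\kappa]$. Then
\[
f(x+V,t)\leq f_\kappa(x+V,t)+f^\sharp(x,t),\qquad f_\kappa+\kappa^{-1}f_\kappa^2\leq f+\kappa^{-1}f^2.
\]
Put $r:=\sqrt{2(t_0-t)}$, and apply Lemma \ref{transport} to the function $r^{-2}\psi(rx)$ with $g(x)=\kappa^{-1}f_\kappa(rx,t)$. This rescaling preserves $\mathcal D$ and divides $\overline V$ by $r$. We obtain
\[
\int f(x+V,t)\,\Gamma\dd x\leq\mathcal I(t)+\kappa C_0\Big(\mathcal D+\frac{|\overline V|}r\Big).
\]
By the choice of $\kappa$, the term $\mathcal D$ cancels when this is inserted in \eqref{Ht}. Thus
\begin{equation}\label{Ht2}
H_t(q,t)\leq\mathcal I(t)+\frac{|D_qH(q,t)|}{2\sqrt{2(t_0-t)}}\qquad\text{for almost every }t<t_0.
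\end{equation}

\textbf{Step 2.} The minimum defining $\Psi(t)$ is attained because $v$ is bounded. At a minimizer $q$ we have $D_qH=0$, and hence $|q|\leq\theta\|Dv\|_\infty\leq\rho$. In particular, $\Psi$ is continuous. Fix $t$ and such a $q$. For small $k>0$,
\[
\Psi(t+k)-\Psi(t)\leq H(q,t+k)-H(q,t).
\]
The right side of \eqref{Ht2} is continuous in time and equals $\mathcal I(t)$ at time $t$. Integrating \eqref{Ht2} over $[t,t+k]$, we see that the upper right Dini derivative of $\Psi$ at $t$ is at most $\mathcal I(t)$. This holds for every $t<t_0$, which proves \eqref{monotone}.

\textbf{Step 3.} As $t\to-\infty$, we have $\Psi(t)\leq H(0,t)\leq\|w(\cdot,t)\|_\infty\to0$. On the other hand, $v(x+q,t)+|q|^2/(2\theta)\geq w(x,t)$ for every $q$. Therefore
\[
\int w(x,t)\,\Gamma(x,t_0-t)\dd x\leq\Psi(t)\leq\int_{-\infty}^t\mathcal I(s)\dd s.
\]
Letting $t\uparrow t_0$ gives $w\leq\Gamma*(f+\kappa^{-1}f^2+f^\sharp)$ at $(0,t_0)$. \qed

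\section{Proof of Theorems \ref{main} and \ref{rate}}\label{sec4}

By Lemmas \ref{shadow} and \ref{rigid}, there is $P\in\mathcal P$ such that $E=u-P$ satisfies $|E|\leq m(t)$. Let $A:=D^2P$ and put
\begin{equation}\label{normal}
J:=(I+A^2)^{1/2},\qquad w(x,t):=E(J^{-1}x,t),\qquad G(M):=F(A+JMJ)-F(A).
\end{equation}
Then $w_t=G(D^2w)+f(J^{-1}x,t)$ in the viscosity sense. The function $F$ is smooth, bounded and increasing, with $DF(A)=(I+A^2)^{-1}$. So $G$ satisfies the hypotheses of Theorem \ref{potential} with $\Lambda=\Lambda(n,A)$. This change of variables turns $\Gamma_A$-potentials into $\Gamma$-potentials and preserves \eqref{decay}.

\subsection{The leading term at infinity}

A continuous source is small before it is large, and at spatial infinity the earlier part dominates.

\begin{lemma}\label{late}
Let $f$ satisfy \eqref{decay}, let $\epsilon,\delta>0$ and $\rho\geq0$, and put $h(x,t):=\max_{|y-x|\leq\rho}(|f(y,t)|-\epsilon)_+$. Then $\Gamma*h\leq\delta\,\Gamma*f^2$ outside a compact set.
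\end{lemma}

\begin{proof}
We may assume that the compact set $\{|f|\geq\epsilon\}$ is nonempty. Let $(y_1,t_1)$ be a point of it with the least time. For some $r>0$ we have $|f|\geq\epsilon/2$ on $B_r(y_1)\times[t_1-3r,t_1-2r]$. Choose $R$ with $B_r(y_1)\subset B_R$ and $\operatorname{supp}h\subset B_R\times[t_1,0]$.

For $t\leq t_1$ we have $\Gamma*h=0$. For $t_1<t\leq0$ and $|x|\geq R+1$,
\[
\Gamma*h\leq C\exp\Big(-\frac{(|x|-R)^2}{4(t-t_1+r)}\Big),\qquad\Gamma*f^2\geq c\exp\Big(-\frac{(|x|+R)^2}{4(t-t_1+2r)}\Big),
\]
with $C,c>0$ independent of $(x,t)$. The quotient tends to zero as $|x|\to\infty$, uniformly in $t\in(t_1,0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{potential} to $w$, and Lemma \ref{late} with $h=f^\sharp$ and $\delta=1$. This gives \eqref{born} outside a compact set, with $C=1+\kappa^{-1}$. If $\|f\|_\infty\leq1/C$, then $f^\sharp=0$ and \eqref{born} holds everywhere.

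For $\epsilon>0$ we have
\[
f^2\leq\epsilon|f|+\|f\|_\infty(|f|-\epsilon)_+,\qquad|f|=\min\{|f|,\epsilon\}+(|f|-\epsilon)_+.
\]
By Lemma \ref{late} and $f^2\leq\|f\|_\infty|f|$, it follows that outside a compact set depending on $\epsilon$,
\begin{equation}\label{absorb}
\Gamma_A*f^2\leq2\epsilon\,\Gamma_A*|f|,\qquad\Gamma_A*|f|\leq2\,\Gamma_A*\min\{|f|,\epsilon\}.
\end{equation}
The last potential is at most $\int_{-\infty}^0\min\{\|f(\cdot,s)\|_\infty,\epsilon\}\dd s$, which tends to zero with $\epsilon$. This proves \eqref{small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Since $m(-T)=0$, we have $E=0$ for $t\leq-T$. For $\alpha\geq0$, let $f_\alpha$ equal $(t+T)^\alpha(S^2-|x|^2)^\alpha$ in $B_S\times(-T,0]$ and zero elsewhere. In this proof, $\sim$ means that the quotient of the two sides tends to a positive constant as $|x|\to\infty$, uniformly in the time variable.

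For $|x|>S$, let $y_0\in\partial B_S$ realize $d=d(x)$. Then $J^2(x-y_0)=ky_0/S$ with $k=|J^2x|+O(1)$. For $y\in B_S$, put $h:=S-y\cdot y_0/S$. We have
\[
|J(x-y)|^2=d^2+2kh+|J(y-y_0)|^2,\qquad|y-y_0|^2\leq2Sh.
\]
So $|J(x-y)|^2$ lies between $d^2+2kh$ and $d^2+2(k+C)h$. The integral of $(S^2-|y|^2)^\alpha$ over a slice of $B_S$ with fixed $h$ is a constant multiple of $(2Sh-h^2)^{\alpha+(n-1)/2}$. Integrating in $h$, we find for $0<r\leq T$ that
\[
\int_{B_S}\Gamma_A(x-y,r)(S^2-|y|^2)^\alpha\dd y\sim r^{\alpha+\frac12}\,k^{-\alpha-\frac{n+1}2}\,e^{-d^2/4r}.
\]
With $s:=t+T$, the substitution $r=s/(1+z)$ gives
\[
\int_0^s(s-r)^\alpha r^{\alpha+\frac12}e^{-d^2/4r}\dd r
=s^{2\alpha+\frac32}e^{-d^2/4s}\int_0^\infty\frac{z^\alpha e^{-zd^2/4s}}{(1+z)^{2\alpha+\frac52}}\dd z
\sim\frac{s^{3\alpha+\frac52}}{d^{2\alpha+2}}\,e^{-d^2/4s}.
\]
Since $d=|Jx|+O(1)$, the potential $\Gamma_A*f_\alpha$ has the form of the right side of \eqref{model}. For $\alpha>0$, Theorem \ref{main} gives \eqref{model}. For general $f$, \eqref{born} and \eqref{absorb} give $|E|=o(\Gamma_A*f_0)$, which is \eqref{upper}.
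\end{proof}

\subsection{The exact exponential rate}

Let $f$ be supported in $\overline{B_S}\times[-T,0]$, and let $w$ be as in \eqref{normal}. For $t\in[-T,0]$, define
\[
\sigma(t):=\inf\big\{a>0:\ e^{|x|^2/4a}\,w\text{ is bounded on }\R^n\times(-\infty,t]\big\}.
\]
This function is nondecreasing, and $\sigma(t)\leq t+T$ by Corollary \ref{sharp}.

For large $|x|$, Theorem \ref{flat} applies to $u$ in $Q_1(x,t)$. Hence $w$ is smooth in $\{|x|\geq R_0\}$ for some $R_0$, and each derivative of $w$ at $(x,t)$ is bounded by a constant times the supremum of $|w|$ on $B_C(x)\times(t-1,t]$. Let $\chi(x)$ be smooth, with $\chi=0$ in $B_{R_0+1}$ and $\chi=1$ outside $B_{R_0+2}$. Put
\[
z:=\chi w,\qquad g:=z_t-\Delta z.
\]
Outside $B_{R_0+2}$ we have $|g|\leq\Lambda|D^2w|^2$ by \eqref{G}. Therefore, on $\R^n\times[-T,t]$,
\begin{equation}\label{types}
|D^kz|\leq C_{k,a}e^{-|x|^2/4a}\ \text{ for }a>\sigma(t),\qquad|g|\leq C_ae^{-|x|^2/4a}\ \text{ for }a>\tfrac12\sigma(t).
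\end{equation}

\begin{lemma}\label{lipschitz}
For $-T\leq s<t\leq0$ we have $\sigma(t)\leq\sigma(s)+t-s$.
\end{lemma}

\begin{proof}
The heat flow of $e^{-|x|^2/4a}$ is at most $e^{-|x|^2/4(a+h)}$ up to time $h$. So Duhamel's formula and \eqref{types} give $\sigma(s+h)\leq\max\{\sigma(s),\frac12\sigma(s+h)\}+h$. Hence $\sigma(s+h)\leq\max\{\sigma(s),h\}+h$. Iterating $k$ times with $h=(t-s)/k$ yields $\sigma(t)\leq\max\{\sigma(s),h\}+t-s$. Now let $k\to\infty$.
\end{proof}

The lower bound uses the Phragm\'en--Lindel\"of principle, as does the classical proof of Hardy's uncertainty principle. The factor $\frac12$ in \eqref{types} is what allows us to treat the nonlinear term.

\begin{lemma}\label{lower}
If $-T\leq s<t\leq0$ and $\sigma(s)>0$, then $e^{|x|^2/4(t-s)}w(x,t)$ is unbounded on $\R^n$.
\end{lemma}

\begin{proof}
Suppose that it is bounded, and put $a:=\frac35\sigma(s)$. For $\zeta=\xi+i\eta\in\mathbb C^n$, define the entire functions
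\[
\Phi(\zeta,r):=\int e^{\zeta\cdot x}z(x,r)\dd x,\qquad\Xi(\zeta,r):=\int e^{\zeta\cdot x}g(x,r)\dd x.
\]
They satisfy $\partial_r\Phi=(\zeta\cdot\zeta)\Phi+\Xi$ and $\Phi(\zeta,-T)=0$, where $\operatorname{Re}(\zeta\cdot\zeta)=|\xi|^2-|\eta|^2$. A bound $Ce^{-|x|^2/4b}$ on a function gives the bound $C'e^{b|\xi|^2}$ on its transform.

Divide $[s,0]$ into finitely many intervals $[r_j,r_{j+1}]$ of length less than $\sigma(s)/5$. Lemma \ref{lipschitz} gives $\frac12\sigma(r_{j+1})<a+r_j-s$. Also $\frac12\sigma(s)<a$. By \eqref{types},
\begin{equation}\label{Xi}
|\Xi(\zeta,r)|\leq Ce^{(a+(r-s)_+)|\xi|^2},\qquad-T\leq r\leq0.
\end{equation}
From now on $r\in[-T,s]$, and $C$ is independent of $r$ and $\zeta$.

\textbf{Step 1.} We claim that
\begin{equation}\label{boundary}
|\Phi(\zeta,r)|\leq Ce^{a|\xi|^2}\qquad\text{if }|\eta|\geq|\xi|\text{ or }\eta=0.
\end{equation}
For $|\eta|\geq|\xi|$, integrate the differential equation forward from $-T$ and use \eqref{Xi}. For $\eta=0$, integrate backward from $t$:
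\[
\Phi(\xi,r)=e^{-(t-r)|\xi|^2}\Phi(\xi,t)-\int_r^te^{-(r'-r)|\xi|^2}\,\Xi(\xi,r')\dd r'.
\]
The first term is bounded, since $|\Phi(\xi,t)|\leq Ce^{(t-s)|\xi|^2}$ by assumption. The second is $O(e^{a|\xi|^2})$, since $(r'-s)_+\leq r'-r$.

\textbf{Step 2.} Let $0<|\eta|<|\xi|$. Put $\mathbf e:=\eta/|\eta|$, and let $\xi^\perp$ be the component of $\xi$ orthogonal to $\mathbf e$. With $\varrho(\alpha):=(|\xi^\perp|^2+\alpha^2)^{1/2}$, consider the planar region $\mathcal O:=\{(\alpha,\beta):0<\beta<\varrho(\alpha)\}$ and the functions
\[
\varphi:=\log\big|\Phi(\xi^\perp+(\alpha+i\beta)\mathbf e,r)\big|,\qquad W:=\varrho^2+2\beta(\varrho-\beta).
\]
In $\mathcal O$ we have $\varrho^2\leq W\leq\frac32\varrho^2$. Since $\varrho''\leq1/\varrho$, we also have $\Delta W=2\beta\varrho''-2\leq0$. Thus $\varphi-aW$ is subharmonic in $\mathcal O$. It grows at most quadratically by \eqref{types}, and it is at most $\log C$ on $\partial\mathcal O$ by \eqref{boundary}.

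The function $\Theta:=-\operatorname{Re}(\beta-i\alpha)^{5/2}$ is harmonic for $\beta>0$. Far out in $\mathcal O$, $|\arg(\beta-i\alpha)|$ lies between $\frac\pi4-o(1)$ and $\frac\pi2$, so $\Theta\geq c|\alpha+i\beta|^{5/2}$ there. Apply the maximum principle to $\varphi-aW-\delta\Theta$ and let $\delta\downarrow0$. This gives $\varphi\leq aW+\log C$ in $\mathcal O$. Evaluating at $(\alpha,\beta)=(\xi\cdot\mathbf e,|\eta|)$ and recalling \eqref{boundary}, we obtain
\begin{equation}\label{gain}
|\Phi(\zeta,r)|\leq Ce^{\frac32a|\xi|^2}=Ce^{\frac9{10}\sigma(s)|\xi|^2}\qquad\text{for all }\zeta\in\mathbb C^n.
\end{equation}

\textbf{Step 3.} Integration by parts and \eqref{types} give $|\Phi(\zeta,r)|\leq C(1+|\eta|)^{-20(n+1)}e^{2\sigma(s)|\xi|^2}$. The geometric mean of this bound and \eqref{gain}, with weights $\frac1{20}$ and $\frac{19}{20}$, is
\[
|\Phi(\zeta,r)|\leq C(1+|\eta|)^{-n-1}e^{b|\xi|^2},\qquad b:=\tfrac{191}{200}\,\sigma(s).
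\]
Fourier inversion in $\eta$ yields $|z(x,r)|\leq Ce^{b|\xi|^2-\xi\cdot x}$. Taking $\xi=x/(2b)$, we get $|z(x,r)|\leq Ce^{-|x|^2/4b}$ for all $r\leq s$. Hence $\sigma(s)\leq b<\sigma(s)$, a contradiction.
\end{proof}

We also need the following special case of the Landis--Oleinik conjecture in exterior domains.

\begin{theorem}[Wu and Zhang \cite{WZ}]\label{LO}
Let $(a_{ij})$ be smooth, symmetric and uniformly positive definite on $\{|x|\geq R_0\}\times[t_1,t_2]$. Suppose that $a_{ij}-\delta_{ij}$ and its first derivatives in $x$ and $t$ are $O(e^{-|x|})$. Let $w$ be a bounded smooth function on this set with
\[
\Big|w_t-\sum_{i,j}D_i(a_{ij}D_jw)\Big|\leq C(|w|+|Dw|).
\]
If $w(x,t_2)=O(e^{-k|x|^2})$ for every $k$, then $w\equiv0$ on this set.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{rate}]
Define $-T_*:=\sup\{t\in[-T,0]:\sigma(t)=0\}$. By Lemma \ref{lipschitz}, $\sigma(-T_*)=0$ and $\sigma(t)\leq t+T_*$ for $t>-T_*$. Together with Lemma \ref{lower}, this gives
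\[
-\frac1{4(t-s)}\leq\limsup_{|x|\to\infty}\frac{\log|w(x,t)|}{|x|^2}\leq-\frac1{4(t+T_*)}\qquad\text{for }-T_*<s<t\leq0.
\]
Letting $s\downarrow-T_*$ and undoing \eqref{normal} proves the formula for the rate.

For $|x|\geq R_0$ we have $w_t=\sum_{i,j}a_{ij}D_{ij}w$, where $(a_{ij}):=\int_0^1DG(rD^2w)\dd r$. All derivatives of $w$ have Gaussian decay, so these coefficients satisfy the hypotheses of Theorem \ref{LO}. If $T_*<T$, that theorem on $[-T,-T_*]$ shows that $w=0$ for $|x|\geq R_0$ and $t\leq-T_*$. If $T_*=T$, this is already known.
\end{proof}

We finish with the two examples.

\begin{proof}[Proof of Remark \ref{optimal}]
Take $P\in\mathcal P$ with $A=I$. Let $h:=(t+T-|x|^2)_+$, $E:=\epsilon h^3$ and $u:=P+E$. For small $\epsilon>0$, $u$ is a classical convex solution to \eqref{flow} with the continuous, compactly supported source
\[
f:=E_t-F(I+D^2E)+F(I).
\]
This source is nonzero by Theorem \ref{comparison}. Since $n\geq2$, the matrix $D^2E=\epsilon(24h\,xx'-6h^2I)$ has the eigenvalue $-6\epsilon h^2=-2E_t$. Hence $|f|\leq C|D^2E|$. The strict concavity of $\arctan$ near $1$ gives
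\[
f-\big(E_t-\tfrac12\Delta E\big)=F(I)+\tfrac12\Delta E-F(I+D^2E)\geq c|D^2E|^2\geq c'f^2.
\]
Convolving with $\Gamma_I$, we obtain $\Gamma_I*f-E\geq c'\,\Gamma_I*f^2$ everywhere.

For the second example, let $f$ be continuous and supported in $B_{2\delta}\times[-2,0]$, with $0\leq f\leq n\pi+1$ and $f=n\pi+1$ on $B_\delta\times[-1,0]$. By \cite[Theorem 1.5]{BL}, for any $P\in\mathcal P$ there is a viscosity solution with $E=u-P\to0$ at infinity. We have $E=0$ for $t\leq-2$, and so $E\geq0$ by comparison. As the oscillation of $F$ is $n\pi$, we have $E_t\geq1$ in $B_\delta\times(-1,0)$ in the viscosity sense. Thus $E(0,0)\geq1$, while $\Gamma_A*f$ and $\Gamma_A*f^2$ tend to zero at $(0,0)$ as $\delta\to0$. So \eqref{born} fails at the origin for small $\delta$.
\end{proof}

\end{document}
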